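\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Rm}{\mathbb R}
\newcommand{\Zm}{\mathbb Z}
\newcommand{\Mo}{M^\circ}
\newcommand{\dbar}{\overline{\partial}}
\DeclareMathOperator{\sys}{sys}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\dv}{div}

\title{Flatness of extremal systolic metrics with conical singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify the metrics with finitely many conical singularities which have least area, for a given systole, in a conformal class on a closed orientable surface of genus at least two. The metric is assumed either to be smooth away from the cone points or to have bounded curvature there, with no condition on the sign of the curvature or on the number of systolic loops through a point. Such a metric is extremal if and only if it is the flat metric of a holomorphic differential whose trajectories are systolic loops. In particular, no such metric attains the optimal systolic area in genus two. The proof rests on a conservation law for bands of systolic loops, which is made available by Fourier analysis on the tangent circles.
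\end{abstract}

\section{Introduction}

This article is about the singularities of {\em extremal systolic metrics} on surfaces of higher genus. We show that an extremal metric with only conical singularities is flat, and we characterize the flat metrics which occur.

The systole of a closed surface is the least length of a non-contractible loop. One may look for the metric of least area and unit systole (i) among all metrics, or (ii) within a conformal class. Problem (i) asks for the best constant in the systolic inequality. Problem (ii) is a problem of extremal length, and its solutions are the string diagrams of closed string field theory \cite{Zwiebach}. A solution of (i) solves (ii) in its own class. In both cases, a basic open question is how singular the solutions must be.

Problem (i) was solved by Loewner for the torus, by Pu for the projective plane and by Bavard for the Klein bottle, see the survey \cite{CrokeKatz}. In higher genus, Gromov \cite{Gromov} discussed extremals in a weak sense. Calabi \cite{Calabi} and Bryant \cite{Bryant} studied the Euler-Lagrange equations in regions crossed by a fixed number of families, or {\em bands}, of systolic loops. Calabi also proposed flat candidates with cone points in genus three, whereas Sabourau \cite{Sabourau} proved that no flat metric with cone points is optimal in genus two. This left open whether a curved metric with cone points could be. Katz and Sabourau \cite{KatzSabourau} showed that the minimum among {\em nonpositively curved} metrics is attained by flat metrics with finitely many cone points, and asked how far the curvature condition can be relaxed.

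For problem (ii), the classical solutions come from Jenkins-Strebel quadratic differentials \cite{Strebel}. They are flat, and their bands do not cross. More generally, a region covered by a single band is flat \cite{Ranganathan,WolfZwiebach}. No such local conclusion is to be expected where bands cross: the numerical solutions of Headrick and Zwiebach \cite{HZ2} and of Naseer and Zwiebach \cite{NaseerZwiebach} are curved there. These solutions also carry curvature concentrated along the boundaries of the bands.

Our main result is that, on a closed surface, curvature always comes with singularities worse than cone points. The reason is global. The extremal area is shared among the bands according to densities $h$ which add up to one, and we prove that {\em the integral of $h^2$ is the same on all loops of a band}. Hence a band cannot fade away. If the only singularities are conical, each band is continued by another one across its boundary, so the number of bands is constant. An integration of the Riccati equation in the manner of Hopf \cite{Hopf} then gives flatness.

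The densities are at first only bounded functions. To differentiate them we use the $\dbar$-equations of Guillemin and Kazhdan \cite{GK}, familiar from tensor tomography, which link the Fourier modes of an invariant measure. Han \cite{Han} has recently applied these equations to invariant measures that project to the area, in the case of ergodic flows. Here the measure is carried by loops of a single length, and we use its modes to recover its atoms.

We do not construct extremal metrics, nor do we determine the optimal constant in any genus. The next section gives the precise statements.

\section{Statement of the main results}

Throughout, $M$ is a closed Riemann surface of genus at least two, $P\subset M$ is a finite set, possibly empty, and $\Mo := M\setminus P$.

\medskip
\noindent{\bf Conical metrics.} A conformal metric $g$ is called {\em conical} if it is positive and of class $C^{1,1}_{\rm loc}$ on $\Mo$, and if each $p\in P$ is the center of a holomorphic coordinate $z$ in which
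\begin{align}
  g = e^{2\lambda}|z|^{2\beta}|dz|^2, \qquad |z|\,|\nabla\lambda| + |z|^2|\nabla^2\lambda| \le C|z|^{\delta},
  \label{eq:cone}
\end{align}
for some $\beta>-1$ and $\delta>0$. The cone angle is $2\pi(\beta+1)$. The curvature $K$ is defined almost everywhere on $\Mo$, and it is integrable with respect to the area measure $dA$. We will use either of the following assumptions:
\begin{itemize}
  \item[(a)] $g$ is smooth on $\Mo$;
  \item[(b)] $K$ is bounded on $\Mo$.
\end{itemize}
The first allows the curvature to blow up at $P$. The second allows it to be discontinuous, for instance to jump across curves.

\medskip
\noindent{\bf Systolic loops and bands.} The {\em systolic area} is $\sigma(g) := \area(g)/\sys(g)^2$. We call $g$ {\em extremal} if $\sigma(g)\le\sigma(\rho^2 g)$ for every smooth positive function $\rho$ on $M$. A {\em systolic loop} is a non-contractible loop of length $\sys(g)$. It is {\em regular} if it avoids $P$, in which case it is a closed geodesic of $\Mo$.

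A {\em band} is an open annulus $B\subset\Mo$ foliated by regular systolic loops, its {\em leaves}, with unit tangent field $v$ of class $C^1$. It comes with a {\em density} $h = h_B\in C^1(B)$ such that
\begin{align}
  0<h\le 1, \qquad \dv(hv) = 0. \label{eq:div}
\end{align}
We extend $h_B$ by zero outside $B$.

\medskip
\noindent{\bf Main results.} The first theorem puts the description by bands of \cite{Calabi,HZ1} on a rigorous footing for conical metrics. Identity \eqref{eq:sum} is the sum rule of \cite{HZ1}.

\begin{theorem}[Band decomposition]\label{thm:bands}
Let $g$ be conical and extremal. There is an at most countable family of bands, any two of which are disjoint if their leaves are freely homotopic, such that
\begin{align}
  \sum_B h_B = 1 \quad\text{almost everywhere}. \label{eq:sum}
\end{align}
Under assumption (a), each $h_B$ is smooth on $B$.
\end{theorem}

From now on, the bands are those constructed in the proof of Theorem \ref{thm:bands}.

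\begin{theorem}[Conservation law]\label{thm:law}
In each band, the integral $\int_\gamma h^2\,dt$ with respect to arclength does not depend on the leaf $\gamma$.
\end{theorem}

A nonzero holomorphic $2k$-differential $q = q(z)\,dz^{2k}$ defines a flat conical metric $|q|^{1/k} = |q(z)|^{1/k}|dz|^2$. Its {\em trajectories} are the maximal curves along which $q>0$. They pass in $k$ directions through each point where $q\ne0$.

\begin{theorem}[Classification]\label{thm:main}
Let $g$ be a conical metric satisfying (a) or (b). The following are equivalent.
\begin{itemize}
  \item[(i)] The metric $g$ is extremal.
  \item[(ii)] For some $k\ge1$, we have $g = |q|^{1/k}$, where $q$ is a holomorphic $2k$-differential all but finitely many of whose trajectories are systolic loops.
\end{itemize}
In particular, if $g$ is extremal, then it is flat on $\Mo$.
\end{theorem}

\begin{corollary}\label{cor:two}
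No conical metric satisfying (a) or (b) attains the optimal systolic area in genus two.
\end{corollary}

\begin{remark}
\begin{itemize}
  \item[$(i)$] For $k=1$, the differentials in Theorem \ref{thm:main} are of Jenkins-Strebel type. The theorem says that the classical solutions and their analogues of higher order are the only ones in this class.
  \item[$(ii)$] The assumptions (a) and (b) are used only in Proposition \ref{prop:count}. We do not know whether they can be dropped, or whether the rate in \eqref{eq:cone} can be replaced by continuity of $\lambda$.
  \item[$(iii)$] Orientability enters through Lemma \ref{lem:loops}(ii). That statement fails for one-sided loops, as the round projective plane shows.
\end{itemize}
\end{remark}

\noindent{\bf Outline.} Theorem \ref{thm:bands} is proved in Section \ref{sec:bands}, and Theorem \ref{thm:law} in Section \ref{sec:law}, together with two curvature identities. Section \ref{sec:ends} describes the boundary of a band and shows that the number of bands through a point is constant. Theorem \ref{thm:main} and Corollary \ref{cor:two} follow in Section \ref{sec:flat}. In Sections \ref{sec:bands} to \ref{sec:ends}, the metric $g$ is conical and extremal, and normalized so that $\sys(g)=1$.

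\section{Band decomposition - Proof of Theorem \ref{thm:bands}}\label{sec:bands}

We first represent the area as an average of systolic loops. We then show that this average depends differentiably on the base point, and read off the bands from its atoms.

\subsection{Systolic loops}

Let $\mathcal S$ be the set of systolic loops, parameterized by arclength on $\Rm/\Zm$. It is compact in the uniform topology by the Arzel\`a-Ascoli theorem, so it meets only finitely many free homotopy classes. Classes will be unoriented. For such a class $c$, let $\Lambda_c$ be the set of lines tangent to regular systolic loops in $c$, and let $\Lambda := \bigcup_c\Lambda_c$. Closures are taken in the bundle of tangent lines of $\Mo$. In a holomorphic chart, a line is described by an angle $\theta\in\Rm/\pi\Zm$. The following facts are standard.

\begin{lemma}\label{lem:loops}
\begin{itemize}
  \item[(i)] A systolic loop is simple, and its arcs of length at most $\frac12$ are minimizing.
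  \item[(ii)] Two regular systolic loops in the same class are disjoint or have the same image.
  \item[(iii)] Locally in $\Mo$, the set $\overline{\Lambda_c}$ is the graph of a Lipschitz function $\theta_c$ defined on a closed set.
  \item[(iv)] Each $\Lambda_c$ is open in $\overline\Lambda$, and is disjoint from $\overline{\Lambda_{c'}}$ for $c'\ne c$.
\end{itemize}
\end{lemma}

\begin{proof}
$(i)$ Suppose two points of the loop are joined by a path shorter than both arcs between them. This produces two loops of length less than $1$, and one of them is non-contractible, which is impossible.

$(ii)$ Distinct closed geodesics meet transversally. Two homotopic simple curves on an orientable surface which meet transversally bound a bigon \cite[Proposition 1.7]{FarbMargalit}. Exchanging its sides gives two non-contractible loops of total length $2$. Both are then systolic, although they have corners in $\Mo$, a contradiction.

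$(iii)$ Consider two geodesic arcs of a fixed small length through nearby points. If their angle is not small, they cross. Otherwise they are graphs in a common chart. The geodesic equation has Lipschitz coefficients, so the difference $D$ of these graphs satisfies $|D''|\le C(|D|+|D'|)$. Thus $D$ has a zero as soon as $|D'(0)|> C'|D(0)|$. By $(i)$ and $(ii)$, arcs of loops in $c$ do not cross, and the Lipschitz bound follows.

$(iv)$ Let $\gamma$ be a regular systolic loop in $c$. By continuous dependence on initial data, a systolic loop with a tangent line close to one of $\gamma$ follows $\gamma$ closely for time $1$. Such loops, and their limits, are therefore regular and belong to $c$.
\end{proof}

\subsection{An invariant measure and its Fourier modes}

Let $S\Mo$ be the unit circle bundle and $X$ the geodesic vector field. The next lemma is Bavard's criterion \cite{Bavard}. We include the proof because of the cone points.

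\begin{lemma}\label{lem:measure}
There is a positive measure $\mu$ on $S\Mo$ which is invariant under the antipodal map, is carried by the vectors tangent to regular systolic loops, projects to $dA$, and satisfies
\begin{align}
  \int X\varphi\ d\mu = 0, \qquad \varphi\in C^1_c(S\Mo). \label{eq:inv}
\end{align}
\end{lemma}

\begin{proof}
Averaging the length measures of loops against probability measures on $\mathcal S$ gives a convex, weakly compact set of probability measures on $M$. Suppose it does not contain $dA/\area(g)$. By separation, there are $f\in C^\infty(M)$ and $a>0$ with
\[ \int_M f\,dA = 0, \qquad \int_\gamma f\,dt\ge 2a \quad\text{for all }\gamma\in\mathcal S. \]
By compactness, there is $\varepsilon>0$ such that $\int_\gamma f\,dt\ge a$ on every non-contractible loop of length at most $1+\varepsilon$. For small $\tau>0$, the metric $(1+\tau f)^2g$ then has systole at least $1+a\tau$ and area $\area(g)+O(\tau^2)$. This contradicts extremality.

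So $dA$ is the integral of the length measures against a finite measure on $\mathcal S$. A loop through $p\in P$ has length at least $r$ in the ball of small radius $r$ about $p$, while this ball has area $O(r^2)$. Hence the loops through $P$ have measure zero. We lift the other loops to $S\Mo$, giving half the weight to each orientation. The integral of $X\varphi$ over a closed orbit vanishes, which gives \eqref{eq:inv}.
\end{proof}

Write $d\mu = dw_x\,dA(x)$. We regard $w_x$ as a probability measure on the lines at $x$, and we note that
\begin{align}
  w_x \text{ is carried by } \Lambda \text{ for almost every } x. \label{eq:carried}
\end{align}
In a chart of $\Mo$ where $g = e^{2\lambda}|dz|^2$, define the Fourier modes
\[ m_j(x) := \int e^{ij\theta}\,dw_x(\theta), \qquad j\in2\Zm. \]

\begin{lemma}\label{lem:modes}
Each $m_j$ has a representative of class $C^1$, which is smooth under assumption (a).
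\end{lemma}

\begin{proof}
In this chart,
\[ X = e^{-\lambda}\big(\cos\theta\,\partial_x+\sin\theta\,\partial_y+(\lambda_y\cos\theta-\lambda_x\sin\theta)\,\partial_\theta\big), \]
which gives the splitting of \cite{GK}:
\[ X(fe^{ij\theta}) = e^{(j-1)\lambda}\partial(e^{-j\lambda}f)\,e^{i(j+1)\theta} + e^{-(j+1)\lambda}\dbar(e^{j\lambda}f)\,e^{i(j-1)\theta}. \]
Taking $j$ odd and $\varphi = fe^{ij\theta}$ in \eqref{eq:inv}, we find that, as distributions,
\begin{align}
  \partial\big(e^{(j+1)\lambda}m_{j+1}\big) = -e^{2j\lambda}\,\dbar\big(e^{-(j-1)\lambda}m_{j-1}\big). \label{eq:rec}
\end{align}
Now $m_0 = 1$, $\lambda\in W^{2,\infty}_{\rm loc}$, and $\partial$ is elliptic. By induction, $m_j\in W^{2,p}_{\rm loc}$ for all even $j\ge0$ and $1<p<\infty$, so $m_j\in C^1$. If $\lambda$ is smooth, the same induction gives smoothness. Finally, $m_{-j} = \overline{m_j}$.
\end{proof}

It follows that $x\mapsto w_x$ has a weakly continuous representative on $\Mo$, which we use from now on. By \eqref{eq:carried} and continuity, $w_x$ is carried by $\overline\Lambda$ for every $x$. In particular, it is a finite sum of atoms.

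\subsection{Recovering the atoms}

\begin{proof}[Proof of Theorem \ref{thm:bands}]
For a line $\ell\in\Lambda$ at $x$, put $h(\ell) := w_x(\{\ell\})$.

{\bf Regularity.} Fix $\ell_0\in\Lambda_c$ at $x_0$. By Lemma \ref{lem:loops}, after extending the Lipschitz functions found there, we may choose a neighborhood $U$ of $x_0$ with the following properties. Over $U$, the set $\overline\Lambda$ is contained in the graphs of Lipschitz functions $\theta_0,\theta_1,\dots,\theta_n$ on $U$. The graph of $\theta_0$ contains $\ell_0$, stays at a positive distance from the others, and meets $\overline\Lambda$ exactly in $\Lambda_c$. Write $h(x) := w_x(\{\theta_0(x)\})$ for $x\in U$.

Given $x_1\in U$ and an integer $L\ge2$, consider the trigonometric polynomials
\[ Q(\theta) := \prod_{i=1}^n\frac{\sin^2(\theta-\theta_i(x_1))}{\sin^2(\theta_0(x_1)-\theta_i(x_1))}, \qquad T := 1-(1-Q^L)^L. \]
Their coefficients are bounded and continuous in $x_1$. Since the $\theta_i$ are Lipschitz,
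\[ T(\theta_0(x)) = 1+O(|x-x_1|^L), \qquad T(\theta_i(x)) = O(|x-x_1|^L)\quad (i\ge1), \]
uniformly in $x_1$. Therefore, for $j = 0$ and $j = 2$,
\begin{align}
  h(x)\,e^{ij\theta_0(x)} = \int T(\theta)\,e^{ij\theta}\,dw_x(\theta) + O(|x-x_1|^L). \label{eq:atom}
\end{align}
The integral is a finite linear combination of the modes of $w_x$.

Take $L=2$. By Lemma \ref{lem:modes}, the left side of \eqref{eq:atom} is differentiable at $x_1$, with derivative continuous in $x_1$. Thus $h\in C^1(U)$, and $\theta_0$ is $C^1$ where $h>0$. Under (a), identity \eqref{eq:atom} shows that the $L$-th finite differences of $h$ with step $a$ are locally uniformly $O(|a|^L)$. Hence $h\in W^{L,\infty}_{\rm loc}$ for every $L$, so $h$ is smooth.

{\bf Construction of the bands.} We have shown that $h$ is continuous on $\Lambda$, and that $\Lambda^+ := \{h>0\}\subset\Lambda$ is locally the graph of a $C^1$ line field over an open subset of $\Mo$. Let $v$ be a unit vector field spanning it locally. Its integral curves are arcs of systolic loops. In \eqref{eq:inv}, take a function of $x$ times a cutoff in the fiber which isolates $v$. This gives $\dv(hv)=0$, that is, $v(\log h) = -\dv v$. By Lemma \ref{lem:loops}(iii),
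\begin{align}
  |v(\log h)|\le C \quad\text{on the part of $\Lambda^+$ over any compact subset of } \Mo. \label{eq:harnack}
\end{align}
So if $h$ is positive at one point of a regular systolic loop, it is positive along the whole loop.

Each component of $\Lambda^+$ is thus an orientable surface foliated by circles, with an invariant transverse measure given by the flux of $hv$. It is a circle bundle over an interval or a circle. Its leaves belong to one class, so it projects injectively to $M$ by Lemma \ref{lem:loops}. If the base were a circle, the image would be a torus, open and closed in $M$, which is excluded. Hence the image is an open annulus, and it is a band with density $h$.

Distinct bands in the same class are disjoint by Lemma \ref{lem:loops}(ii), and \eqref{eq:sum} follows from \eqref{eq:carried}.
\end{proof}

\section{The conservation law - Proof of Theorem \ref{thm:law}}\label{sec:law}

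Fix a band $B$. Let $n$ be a unit normal field to the leaves, and put $r := \dv v = -v(\log h)$. Since the leaves are geodesics,
\begin{align}
  \nabla_vv = \nabla_vn = 0, \qquad \nabla_nv = rn, \qquad \nabla_nn = -rv, \qquad \dv n = 0. \label{eq:frame}
\end{align}
By \eqref{eq:div}, there is a function $s$ on $B$ with $\nabla s = hn$. Its level sets are the leaves, which we denote by $\gamma_s$. The coarea formula reads
\begin{align}
  \int_B fh\,dA = \int\!\!\int_{\gamma_s}f\,dt\,ds. \label{eq:coarea}
\end{align}
Taking $f=1$ shows that the range of $s$ is a bounded interval, which we take to be $(0,\nu)$.

\begin{proof}[Proof of Theorem \ref{thm:law}]
Write unit vectors over $B$ as $\cos\psi\,v+\sin\psi\,n$. By \eqref{eq:frame}, we have $X\sin\psi = -r\sin\psi\cos\psi$. For $G\in C^1(B)$, it follows that
\begin{align}
  X\Big(\frac{G}{\sin\psi}\Big) = nG + (vG+rG)\cot\psi \qquad\text{where } \sin\psi\ne0. \label{eq:key}
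\end{align}
Take $G = \chi(s)h$ with $\chi\in C_c^\infty(0,\nu)$. Then $vG+rG = 0$, so the right side of \eqref{eq:key} depends on the base point only.

By Lemma \ref{lem:loops}(iv) and compactness, there is $\varepsilon>0$ such that, over the support of $G$, the measure $\mu$ is supported in $\{\sin\psi=0\}\cup\{|\sin\psi|\ge\varepsilon\}$. These two sets have mass $h$ and $1-h$ in each fiber. Multiply $G/\sin\psi$ by a function of $\psi$ which equals $0$ near the first set and $1$ near the second, and insert the product in \eqref{eq:inv}. Integrating by parts with $\dv n=0$, we obtain
\[ 0 = \int_B(1-h)\,nG\ dA = \int_B\chi(s)\,h\,(nh)\ dA. \]
Let $I(s) := \int_{\gamma_s}h^2\,dt$. Since $ns = h$, formula \eqref{eq:coarea} gives
\[ \int_0^\nu\chi'(s)\,I(s)\,ds = \int_B n\big(\chi(s)\big)\,h^2\,dA = -2\int_B\chi(s)\,h\,(nh)\,dA = 0. \]
As $I$ is continuous and $\chi$ is arbitrary, $I$ is constant.
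\end{proof}

We denote this positive constant by $I_B$. The first identity in the next lemma was noted in \cite{HZ2}.

\begin{lemma}\label{lem:curv}
For every band $B$,
\begin{align}
  \int_BK\,dA = 0, \qquad \int_BKh\,dA = -\int_Br^2h\,dA. \label{eq:curv}
\end{align}
If $r=0$ on $B$, then $K=0$ almost everywhere on $B$. Under assumption (b), $\inf_Bh>0$.
\end{lemma}

\begin{proof}
A smooth unit field on a smooth surface satisfies $K = \dv(\nabla_vv-(\dv v)v)$. By mollifying the conformal factor and the angle of $v$ in a chart, we see that this holds weakly in our setting. Thus
\begin{align}
  \int_BKf\,dA = \int_Br\,(vf)\,dA, \qquad f\in C^1_c(B). \label{eq:ric}
\end{align}
In particular, $r=0$ implies $K=0$. The choices $f=\chi(s)$ and $f=\chi(s)h$ give
\[ \int_BK\chi(s)\,dA = 0, \qquad \int_BK\chi(s)h\,dA = -\int_Br^2\chi(s)h\,dA. \]
Since $K$ is integrable, \eqref{eq:curv} follows when $\chi$ increases to $1$.

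If $K$ is bounded, we instead let $\chi$ concentrate at one value of $s$ in the second identity. By \eqref{eq:coarea}, $\int_{\gamma_s}r^2\,dt\le\|K\|_\infty$ for every $s$. So $\log h$ oscillates by at most $\|K\|_\infty^{1/2}$ along each leaf. The maximum of $h$ on a leaf is at least $I_B^{1/2}$ by Theorem \ref{thm:law}, and the lower bound follows.
\end{proof}

\section{The boundary of a band}\label{sec:ends}

Each band has two {\em ends}, $s\to0$ and $s\to\nu$. When discussing an end, we choose $n$ so that it is the end $s\to0$.

\subsection{Limit loops and edges}

\begin{lemma}\label{lem:ends}
At each end of a band, the leaves converge uniformly, up to parameterization, to a systolic loop $\gamma_0$ which meets $P$. There are finitely many bands.
\end{lemma}

\begin{proof}
Let $\gamma_0\in\mathcal S$ be the limit of a sequence $\gamma_{s_i}$ with $s_i\to0$. It is simple, so it has arbitrarily thin annular neighborhoods. For large $i\neq j$, the leaves $\gamma_{s_i}$ and $\gamma_{s_j}$ bound an annulus in such a neighborhood. In genus at least two, two disjoint curves bound at most one annulus, so this one is the part of $B$ between them. Hence all leaves with small $s$ lie in the neighborhood, and every limit loop has the same image as $\gamma_0$.

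Suppose $\gamma_0$ is regular. Then the convergence is $C^1$, and the continuity of $h$ on $\Lambda$ gives $\int_{\gamma_0}h^2\,dt = I_B>0$. So the tangent lines of $\gamma_0$ lie in $\Lambda^+$, in the same component as those of the $\gamma_s$. This makes $\gamma_0$ a leaf of $B$, contrary to $s\to0$.

Now choose one leaf in each of $m$ bands of the same class. These disjoint isotopic curves can be ordered so that consecutive ones bound $m-1$ annuli with disjoint interiors. Each annulus contains an end of a band, hence has a point of $P$ in its interior. Therefore $m\le\#P+1$.
\end{proof}

The points of $P$ cut each limit loop into finitely many open geodesic arcs, which we call {\em edges}. Let $E$ be the union of all edges. The boundary of each band lies in $E\cup P$, so \eqref{eq:sum} holds at every point of $\Mo\setminus E$. Distinct edges meet transversally, in a discrete subset of $\Mo$. The points lying on exactly one edge will be called {\em ordinary}.

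Let $e$ be an edge of the limit loop of some end. No leaf of the band meets $e$: a transversal intersection would give an intersection of two leaves, and a tangency would make the leaf run into $P$. Near a point of $e$, each leaf with small $s$ is a single arc, and these arcs converge to $e$ in $C^1$. They are disjoint and depend continuously on $s$, so they fill a half-neighborhood. We say that the end {\em occupies} the corresponding side of $e$.

\subsection{Passing a cone point}

Let $e$ be an edge, oriented toward an endpoint $p\in P$, and choose a side of $e$. On the universal cover of a punctured disk about $p$, let $\zeta = \xi+i\eta := z^{\beta+1}/(\beta+1)$. By \eqref{eq:cone}, with a new exponent $\delta\in(0,1)$,
\[ g = e^{2\lambda}|d\zeta|^2, \qquad |\nabla\lambda|\le C|\zeta|^{\delta-1}, \qquad |\nabla^2\lambda|\le C|\zeta|^{\delta-2}. \]
The Euclidean curvature of a geodesic is at most $|\nabla\lambda|$. Along $e$, the quantity $|\zeta|$ is comparable to the remaining length, by Lemma \ref{lem:loops}(i). So a lift of $e$ has a limiting direction at $\zeta=0$. After a rotation and possibly a reflection, this lift arrives along the negative real axis and the chosen side is the upper one. We work in the sector $-\frac\pi2<\arg\zeta<\frac{3\pi}2$.

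\begin{lemma}\label{lem:pass}
There are $a,\kappa,C>0$ with the following property. Consider a regular systolic loop which is disjoint from $e$, and which at $\xi=-a$ lies above $e$ and is sufficiently $C^1$-close to it. Then it continues as a graph $\eta = Y(\xi)$ over $[-a,a]$, with $|Y'|\le1$ and $Y(0)>0$. The difference $D$ of two such graphs satisfies
\[ |D(a)|+|D'(a)|\le C\big(|D(-a)|+|D'(-a)|\big)^\kappa. \]
\end{lemma}

\begin{proof}
The geodesic equation for a graph is $Y'' = (1+Y'^2)(\lambda_\eta-Y'\lambda_\xi)$. As long as $|Y'|\le1$, it gives $|Y''|\le C|\xi|^{\delta-1}$. This bound is integrable, so for small $a$ the slope stays below $1$ on $[-a,a]$. The graph remains above $e$ for $\xi<0$ and avoids $p$, so $Y(0)>0$.

Put $R := |D'|+|D|/|\xi|$. For $\xi\ne0$ we have the two estimates
\begin{align}
  |D''|\le C|\xi|^{\delta-1}R, \qquad |D''|\le C|\xi|^{\delta-1}. \label{eq:two}
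\end{align}
Let $0<b<a$, and consider three intervals.
\begin{itemize}
  \item On $[-a,-b]$, the first estimate gives $R'\le C_1R/|\xi|$. Hence $R(-b)\le Cb^{-C_1}R(-a)$.
  \item On $[-b,b]$, the second estimate gives $|D'|\le R(-b)+Cb^\delta$. Hence $R(b)\le C(R(-b)+b^\delta)$.
  \item On $[b,a]$, let $R^*(\xi) := \max\{|D(b)|/b,\ \sup_{[b,\xi]}|D'|\}$. Then $|D(\xi)|\le\xi R^*(\xi)$, so $R\le2R^*$. The first estimate and Gronwall's lemma give $R(a)\le CR(b)$.
\end{itemize}
Altogether, $R(a)\le C(b^{-C_1}R(-a)+b^\delta)$ with constants independent of $b$. Taking $b = R(-a)^{1/(C_1+\delta)}$ proves the claim, with $\kappa = \delta/(C_1+\delta)$.
\end{proof}

Suppose an end occupies the chosen side of $e$. Its leaves give graphs which converge to a graph through the origin. The right half of the limit is an arc of the next edge $e'$ of the limit loop. The leaves have $Y(0)>0$ and do not meet $e'$, so they lie above it.

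Fix short transversals at a point of $e$ and a point of $e'$. Let $y_e(s)$ and $y_{e'}(s)$ be the distances from these points to $\gamma_s$ along the transversals. By Lemma \ref{lem:loops}(iii), these distances also control the angles. By Gronwall's lemma, another choice of points changes them only by bounded factors. Applying Lemma \ref{lem:pass} to $\gamma_s$ and $\gamma_{s'}$, and letting $s'\to0$, we obtain
\begin{align}
  y_{e'}(s)\le C\,y_e(s)^\kappa. \label{eq:holder}
\end{align}

\subsection{The number of bands}

\begin{proposition}\label{prop:count}
Under assumption (a) or (b), each side of each edge is occupied by exactly one end. Consequently, every point of $\Mo\setminus E$ lies in the same number $N\ge1$ of bands.
\end{proposition}

\begin{proof}
{\bf At most one end.} Suppose two ends occupy the same side of $e$. Apply Lemma \ref{lem:pass} to a leaf of each, and pass to the limit. The two limit loops continue along the same edge $e'$, and both ends occupy the same side of it. By iteration, the limit loops coincide. The two bands then belong to the same class. Since they overlap, they are equal. Near a point of $e$, the function $s$ on this band has only one limit from the given side, so the two ends are equal as well.

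Near an ordinary point $x_0$ of an edge, define
\[ H := 1-\sum_{B\ni x_0}h_B. \]
This function is $C^1$ in a full neighborhood of $x_0$, and smooth under (a). By \eqref{eq:sum} and the previous paragraph,
\begin{align}
  H = \begin{cases} h_B & \text{on a side occupied by an end of } B,\\ 0 & \text{on an unoccupied side.}\end{cases} \label{eq:H}
\end{align}

{\bf At least one end.} Fix an end of a band $B$, with edges $e_1,\dots,e_m$. Choose ordinary points $x_i\in e_i$, and let $H_i$ be the corresponding functions. We must show that the opposite side of each $e_i$ is occupied.

Under (b), Lemma \ref{lem:curv} gives $H_i(x_i)\ge\inf_Bh_B>0$, and the claim follows from \eqref{eq:H}.

Under (a), we first show that $H_j(x_j)>0$ for some $j$. Otherwise, by \eqref{eq:H} and \eqref{eq:harnack}, the density along $\gamma_s$ tends to zero away from the finitely many points where $\gamma_0$ meets $P$. Dominated convergence then gives $I_B=0$, a contradiction.

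Since $|\nabla s|=h_B$, the value of $s$ is comparable to the integral of $H_i$ along the transversal from $x_i$ to $\gamma_s$. For $i=j$, this gives $y_{e_j}(s)\le Cs$. Going around the loop with \eqref{eq:holder}, we find $\kappa'>0$ such that
\[ y_{e_i}(s)\le Cs^{\kappa'} \qquad\text{for all } i. \]
Suppose the opposite side of some $e_i$ is unoccupied. The smooth function $H_i$ then vanishes on a half-neighborhood of $x_i$, and therefore to infinite order at $x_i$. Thus
\[ s\le C_L\,y_{e_i}(s)^L\le C'_L\,s^{L\kappa'} \qquad\text{for every } L. \]
This fails as $s\to0$ when $L\kappa'>1$.

{\bf Conclusion.} The number of bands through a point is locally constant on $\Mo\setminus E$. On either side of an ordinary point $x_0$, it equals one plus the number of bands containing $x_0$. The complement of the crossing points of edges in $\Mo$ is connected, so the number is constant. It is positive by \eqref{eq:sum}.
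\end{proof}

\section{Flatness - Proofs of Theorem \ref{thm:main} and Corollary \ref{cor:two}}\label{sec:flat}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Normalize $g$ so that $\sys(g)=1$.

{\bf Proof that $(i)$ implies $(ii)$.} We sum both identities in \eqref{eq:curv} over the finitely many bands. By Proposition \ref{prop:count} and \eqref{eq:sum}, respectively,
\[ N\int_{\Mo}K\,dA = 0, \qquad \int_{\Mo}K\,dA = -\sum_B\int_Br^2h_B\,dA. \]
Hence $r=0$ on every band, and $K=0$ almost everywhere by Lemma \ref{lem:curv}. The function $\lambda$ is therefore harmonic in every chart. This includes the charts \eqref{eq:cone}, where $\lambda$ is bounded and the singularity is removable. So $g$ is flat on $\Mo$ and is isometric to a Euclidean cone near each point of $P$.

Every $p\in P$ lies in the closure of a band, hence on a systolic loop. A minimizing arc cannot pass through the vertex of a cone of angle less than $2\pi$. Thus $\beta\ge0$ at every cone point.

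By \eqref{eq:frame}, the field $v$ of each band is parallel. At a point of $\Mo\setminus E$, the bands determine a set of $N$ lines. Near an ordinary point $x_0$ of an edge, this set is the same on both sides: it consists of the directions of the bands containing $x_0$ and the direction of the edge. It therefore extends to a parallel family of $N$ lines on $\Mo$.

It follows that the holonomy acts on lines through a finite cyclic group, generated by the rotation of angle $\pi/k$ for some $k\ge1$. Choose a local isometric complex coordinate $\zeta$ whose real axis is parallel to one of the $N$ lines. Then $d\zeta^{2k}$ extends to a parallel, hence holomorphic, $2k$-differential $q$ on $\Mo$, with $|q|^{1/k}=g$. Since $\beta\ge0$, it extends holomorphically across $P$.

The lines on which $q>0$ form one orbit of the holonomy, so they belong to our family. A trajectory through a point of $\Mo\setminus E$ is thus a leaf of a band. Only finitely many trajectories are contained in $E\cup P$, which proves $(ii)$.

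{\bf Proof that $(ii)$ implies $(i)$.} This is the classical length-area argument. The closed trajectories fill flat cylinders of circumference $1$, which cover almost every point $k$ times. Their heights therefore add up to $k\area(g)$. For $\rho>0$, each closed trajectory $\gamma$ satisfies $\sys(\rho^2g)\le\int_\gamma\rho\,dt$. Integrating across the cylinders and using the Cauchy-Schwarz inequality, we get
\[ \sys(\rho^2g)\area(g)\le\int_M\rho\,dA\le\area(g)^{1/2}\area(\rho^2g)^{1/2}. \]
This is the inequality $\sigma(g)\le\sigma(\rho^2g)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:two}]
Cone points can be smoothed with an arbitrarily small change of area and systole. So the infimum of $\sigma$ is the same over conical metrics as over smooth ones, and a conical metric attaining it is extremal in its conformal class. If it satisfies (a) or (b), it is flat with conical singularities by Theorem \ref{thm:main}. By Sabourau's theorem \cite{Sabourau}, no flat metric with conical singularities attains the optimal systolic area in genus two.
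\end{proof}

\begin{thebibliography}{99}

\bibitem{Bavard} C.~Bavard, {\em In\'egalit\'es isosystoliques conformes}, Comment. Math. Helv. 67 (1992), 146--166.

\bibitem{Bryant} R.~L.~Bryant, {\em On extremals with prescribed Lagrangian densities}, arXiv:dg-ga/9406001.

\bibitem{Calabi} E.~Calabi, {\em Extremal isosystolic metrics for compact surfaces}, S\'emin. Congr. 1, Soc. Math. France (1996), 167--204.

\bibitem{CrokeKatz} C.~B.~Croke and M.~G.~Katz, {\em Universal volume bounds in Riemannian manifolds}, arXiv:math/0302248.

\bibitem{FarbMargalit} B.~Farb and D.~Margalit, {\em A Primer on Mapping Class Groups}, Princeton University Press, 2012.

\bibitem{Gromov} M.~Gromov, {\em Filling Riemannian manifolds}, J. Differential Geom. 18 (1983), 1--147.

\bibitem{GK} V.~Guillemin and D.~Kazhdan, {\em Some inverse spectral results for negatively curved 2-manifolds}, Topology 19 (1980), 301--312.

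\bibitem{Han} X.~Han, {\em Invariant measures with uniform projection on surfaces and billiards}, arXiv:2611.18817.

\bibitem{HZ1} M.~Headrick and B.~Zwiebach, {\em Convex programs for minimal-area problems}, arXiv:1806.00449.

\bibitem{HZ2} M.~Headrick and B.~Zwiebach, {\em Minimal-area metrics on the Swiss cross and punctured torus}, arXiv:1806.00450.

\bibitem{Hopf} E.~Hopf, {\em Closed surfaces without conjugate points}, Proc. Nat. Acad. Sci. U.S.A. 34 (1948), 47--51.

\bibitem{KatzSabourau} M.~G.~Katz and S.~Sabourau, {\em Systolically extremal nonpositively curved surfaces are flat with finitely many singularities}, arXiv:1904.00730.

\bibitem{NaseerZwiebach} U.~Naseer and B.~Zwiebach, {\em Extremal isosystolic metrics with multiple bands of crossing geodesics}, arXiv:1903.11755.

\bibitem{Ranganathan} K.~Ranganathan, {\em A criterion for flatness in minimal area metrics that define string diagrams}, Comm. Math. Phys. 146 (1992), 429--445.

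\bibitem{Sabourau} S.~Sabourau, {\em Systoles des surfaces plates singuli\`eres de genre deux}, Math. Z. 247 (2004), 693--709.

\bibitem{Strebel} K.~Strebel, {\em Quadratic Differentials}, Springer, 1984.

\bibitem{WolfZwiebach} M.~Wolf and B.~Zwiebach, {\em The plumbing of minimal area surfaces}, J. Geom. Phys. 15 (1994), 23--56.

\bibitem{Zwiebach} B.~Zwiebach, {\em How covariant closed string theory solves a minimal area problem}, Comm. Math. Phys. 136 (1991), 83--118.

\end{thebibliography}

\end{document}
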